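\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem*{examp}{Example}

\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vh}{\mathbf h}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\wt}{\widetilde}

\title{The Jones Polynomial of Graph-Knots\\ via Sums over Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

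\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ilyutko and Manturov that the
Jones polynomial is an invariant of graph-knots. The Kauffman bracket
and the writhe number are both read from one sum over assignments of
elements of a finite field to the vertices of a graph, and each
graph-move is a linear change of variables in this sum. We also derive
their minimality theorem for alternating graphs from a formula for the
extreme degrees of a state.
\end{abstract}


\section{Introduction}

A connected link diagram can be recorded by a chord diagram. The
intersection graph of the chords, with a sign at each vertex, retains
enough information to compute the Kauffman bracket~\cite{Ka}, because
the circles of a state are counted by the corank of a submatrix of the
adjacency matrix~\cite{Sob}. Ilyutko and Manturov~\cite{IM} rewrote the
Reidemeister moves as operations on such graphs and then allowed these
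operations on all graphs. The equivalence classes are called
\emph{graph-links}, and the analogues of one-component links are called
\emph{graph-knots}. The main theorem of~\cite{IM} says that the bracket,
normalised by a suitable writhe number, is an invariant of graph-knots.
The same paper proves a minimality theorem of
Kauffman--Murasugi--Thistlethwaite type.

The invariance proof in~\cite{IM} goes through the list of moves three
times. The first pass treats the bracket by sorting the states into
classes, eight on each side for the third move, and comparing coranks.
The second shows by row reduction that being a graph-knot is preserved.
The third treats the writhe number by further row reductions and
determinant expansions.

Other routes are known. Traldi and Zulli~\cite{TZ} prove invariance in a
parallel theory of looped graphs, using a recursion in pivots and local
complementations, and Traldi~\cite{Tr1,Tr2} extends that theory to
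marked graphs. The writhe is easy to handle there, but to reach
graph-knots one also needs a translation between the
theories~\cite{Il,Tr2}. Nikonov~\cite{Nik} obtains the bracket as the
Euler characteristic of an invariant homology theory and takes the
writhe number from~\cite{IM}. Ilyutko and Safina~\cite{IS} extend the
Jones polynomial to oriented graph-links with several components.

In the present paper each move is examined once. We place an element of
a finite field, a \emph{spin}, at every vertex, give the vertex a weight
depending on its spin and on the sum of the spins of its neighbours, and
sum the product of the weights over all assignments. A substitution for
each move shows that this sum is invariant as soon as the weight
satisfies two identities, in which no graph appears. One weight gives
the bracket. Another gives both the graph-knot condition and the writhe
number. For each of them the two identities take a few lines. The
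argument needs no sorting of states, row reduction or recursion, and it
uses no result of the papers above.

The ingredients have well-known sources. Sums over spins, and the
appearance of the Jones polynomial in the Potts model, come from
Jones~\cite{Jon}, whose spins sit on the regions of a planar diagram.
Evaluating a rank polynomial by counting vectors over finite fields goes
back to Crapo and Rota~\cite{CR}. The pairs $(\vx,A\vx)$ underlie
Bouchet's isotropic systems~\cite{Bou}. Our substitution for the fourth
move is the principal pivot transform, which Brijder and
Hoogeboom~\cite{BH} used to compare coranks of principal submatrices. We
deduce the third identity from the second as Kauffman~\cite{Ka} does for
diagrams. Finally, the system $(A+E)\vx=\one$ and the quadratic identity
in Lemma~\ref{lem:writhe} are familiar from the ``Lights Out'' problem,
see~\cite{Sut}. What seems to be new is a sum over spins that makes
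sense for non-realisable graphs and contains both the bracket and the
writhe number.

We work with graph-links as defined in~\cite{IM}, so vertices carry
signs but no framings. The main theorem is Theorem~\ref{th:jones}, and
the minimality theorem is Theorem~\ref{th:minimal}.


\section{Preliminaries. Basic constructions}

\subsection{Labeled graphs}

\begin{dfn}
A \emph{labeled graph} $G$ is a finite graph without loops or multiple
edges in which each vertex $v$ has a sign, $\sign v=\pm1$.
\end{dfn}

We write $V$ for the vertex set, $n=|V|$, and $N(v)$ for the set of
neighbours of $v$. The adjacency matrix $A=A(G)$ has entries in $\Z_2$;
it is symmetric with zero diagonal. Ranks are taken over $\Z_2$, and the
corank of a square matrix is its size minus its rank. The identity
matrix is $E$, bold letters are column vectors, and $\one$ is the vector
of ones.

\subsection{Spins and weights}

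Let $\F$ be a finite field of characteristic $2$. For $x\in\F$, let
$[x]$ be the integer $1$ if $x=0$ and the integer $0$ otherwise. Given a
vector $\vx\in\F^V$, we call $x_v$ the \emph{spin} at $v$ and
$(A\vx)_v$ the \emph{neighbour sum} at $v$.

\begin{dfn}
A \emph{weight} is a function $f$ from $\F\times\F$ to a commutative
ring. Put
$$
f_-(x,y)=f(x,y),\qquad f_+(x,y)=f(y,x).
$$
The \emph{partition function} of a labeled graph $G$ is
$$
Z_f(G)=\sum_{\vx\in\F^V}\ \prod_{v\in V}
f_{\sign v}\bigl(x_v,(A\vx)_v\bigr).
$$
\end{dfn}

Thus exchanging the spin and the neighbour sum at a vertex has the same
effect as reversing its sign.

\begin{dfn}
A weight $f$ is \emph{admissible} if, for all $x,y,p,r\in\F$,
\begin{gather}
\sum_{t\in\F}f(t,p)\,f(p,t+x)=[x],\tag{II}\label{II}\\
T(x,y,p,r)=T(r,p,y,x),\tag{III}\label{III}
\end{gather}
where
$$
T(x,y,p,r)=\sum_{t\in\F}f(t,x+y)\,f(x,t+p)\,f(y,t+r).
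$$
\end{dfn}


\section{The Kauffman bracket polynomial}

\begin{dfn}[\cite{IM}]
A \emph{state} of $G$ is a subset $s\subseteq V$. Let $G(s)$ be the
subgraph induced on $s$, and put
$$
\sigma(s)=\sum_{v\notin s}\sign v-\sum_{v\in s}\sign v
$$
(this is $\alpha(s)-\beta(s)$ in the notation of~\cite{IM}). The
\emph{Kauffman bracket polynomial} of $G$ is
$$
\langle G\rangle=\sum_{s\subseteq V}
a^{\sigma(s)}(-a^2-a^{-2})^{\corank A(G(s))}.
$$
\end{dfn}

\begin{lem}\label{lem:bracket}
Let $q=|\F|$, and let $a$ be a non-zero complex number with
$-a^2-a^{-2}=q$. Then the weight
$$
f(x,y)=a^{-1}[x]+a[y]
$$
is admissible, and $Z_f(G)$ is the value of $\langle G\rangle$ at $a$.
\end{lem}

\begin{proof}
A vertex $v$ of sign $\eps$ contributes
$a^{\eps}[x_v]+a^{-\eps}[(A\vx)_v]$. Expand the product of these
factors, letting $s$ be the set of vertices at which the second summand
is taken. We get
$$
Z_f(G)=\sum_{s\subseteq V}a^{\sigma(s)}\,
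\#\{\vx\in\F^V: x_v=0\text{ for }v\notin s,\
(A\vx)_v=0\text{ for }v\in s\}.
$$
The vectors counted form the kernel of $A(G(s))$ over $\F$. Rank does
not change under field extension, so their number is
$q^{\corank A(G(s))}$. This gives the value of $Z_f(G)$.

The left side of~\eqref{II} is
$$
\sum_t\bigl(a^{-1}[t]+a[p]\bigr)\bigl(a^{-1}[p]+a[t+x]\bigr)
=[x]+(a^{-2}+q+a^2)[p]=[x].
$$
In the sum $T$, write the middle factor as $a^{-1}[x]+a[t+p]$. In the
first part we may set $x=0$ in the other two factors and
apply~\eqref{II}; in the second part $t=p$. Hence
$$
T(x,y,p,r)=a^{-1}[x][r]+a\,f(p,x+y)\,f(y,p+r).
$$
Neither summand changes when we exchange $x$ with $r$ and $y$ with $p$,
which is~\eqref{III}.
\end{proof}


\section{Graph-links}

\begin{dfn}[\cite{IM}]
The \emph{graph-moves} are the following operations and their inverses.

$\Omega_g1$. Add an isolated vertex of either sign.

$\Omega_g2$. Add two non-adjacent vertices with opposite signs and the
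same neighbours.

$\Omega_g3$. Take vertices $u,v,w$ of sign `$-$' with $N(u)=\{v,w\}$.
Replace the neighbourhood of $u$ by the symmetric difference of $N(v)$
and $N(w)$, and give $v$ and $w$ the sign `$+$'.

$\Omega_g4$. Take adjacent vertices $u,v$, exchange their signs and
reverse both. Toggle the adjacency of two vertices outside $\{u,v\}$
whenever they lie in two different sets among $N(u)\setminus N(v)$,
$N(v)\setminus N(u)$ and $N(u)\cap N(v)$.

A \emph{graph-link} is a class of labeled graphs under the equivalence
generated by these moves.
\end{dfn}

\begin{rk}
The verbal description of $\Omega_g3$ in~\cite{IM} is imprecise about
the edges $uv$ and $uw$, so we follow the matrices in Section~4 there.
They show that these edges disappear when $v$ and $w$ are non-adjacent,
which is the only case written out. When $v$ and $w$ are adjacent the
edges must stay: deleting them from a triangle would change
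$\corank(A+E)$, the number of components minus one, from $2$ to $1$.
The formulation above, and the proof below, cover both cases.
\end{rk}

\begin{theorem}\label{th:moves}
If $f$ is admissible, then $Z_f$ is invariant under $\Omega_g2$,
$\Omega_g3$ and $\Omega_g4$. Adding an isolated vertex of sign $\eps$
multiplies $Z_f$ by $\sum_t f_\eps(t,0)$.
\end{theorem}

\begin{proof}
An isolated vertex has neighbour sum $0$, and its spin enters no other
factor. This proves the last assertion.

Let $\wt G$ be obtained from $G$ by one of the other moves, and write
$\wt A=A(\wt G)$. We list the vertices named in the move first and call
the remaining ones \emph{outer}. The outer vertices have adjacency
matrix $B$ in $G$, and their spins form a vector $\vz$.

\begin{enumerate}
\item
For $\Omega_g2$, list the new negative vertex before the new positive
one. Here $B=A(G)$. With $p=\vb^\top\vz$ we have
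$$
\wt A\begin{pmatrix}t\\t+x\\\vz\end{pmatrix}=
\begin{pmatrix}0&0&\vb^\top\\0&0&\vb^\top\\\vb&\vb&B\end{pmatrix}
\begin{pmatrix}t\\t+x\\\vz\end{pmatrix}=
\begin{pmatrix}p\\p\\x\vb+B\vz\end{pmatrix}.
$$
The outer factors do not depend on $t$, and the new vertices contribute
$f(t,p)f(p,t+x)$. By~\eqref{II}, summing over $t$ gives $[x]$. Only
$x=0$ remains, and then the outer factors form the term of $Z_f(G)$
indexed by $\vz$.

\item
For $\Omega_g3$, let $\kappa=1$ if $v$ and $w$ are adjacent and
$\kappa=0$ otherwise. Then
$$
A=\begin{pmatrix}
0&1&1&\zero^\top\\
1&0&\kappa&\vb^\top\\
1&\kappa&0&\vc^\top\\
\zero&\vb&\vc&B\end{pmatrix},\qquad
\wt A=\begin{pmatrix}
0&\kappa&\kappa&(\vb+\vc)^\top\\
\kappa&0&\kappa&\vb^\top\\
\kappa&\kappa&0&\vc^\top\\
\vb+\vc&\vb&\vc&B\end{pmatrix}.
$$
Fix $x,y,\vz$ and put $p=\kappa y+\vb^\top\vz$,
$r=\kappa x+\vc^\top\vz$ and $\vh=x\vb+y\vc+B\vz$. For every $t$,
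$$
A\begin{pmatrix}t\\x\\y\\\vz\end{pmatrix}=
\begin{pmatrix}x+y\\t+p\\t+r\\\vh\end{pmatrix},\qquad
\wt A\begin{pmatrix}t\\t+x\\t+y\\\vz\end{pmatrix}=
\begin{pmatrix}p+r\\p\\r\\\vh\end{pmatrix}.
$$
The outer factors are the same in the two graphs and do not depend on
$t$. After summation over $t$, the vertices $u,v,w$ contribute
$T(x,y,p,r)$ in $G$. In $\wt G$, where $v$ and $w$ are positive, they
contribute
$$
\sum_t f(t,p+r)\,f(p,t+x)\,f(r,t+y)=T(r,p,y,x).
$$
These are equal by~\eqref{III}. Now sum over $x,y,\vz$; in each graph
every vector of spins occurs exactly once.

\item
For $\Omega_g4$,
$$
A=\begin{pmatrix}0&1&\vb^\top\\1&0&\vc^\top\\\vb&\vc&B\end{pmatrix},
\qquad
\wt A=\begin{pmatrix}0&1&\vb^\top\\1&0&\vc^\top\\
\vb&\vc&B+\vb\vc^\top+\vc\vb^\top\end{pmatrix},
$$
since $b_ic_j+c_ib_j=1$ exactly when $(b_i,c_i)$ and $(b_j,c_j)$ are
distinct and non-zero. Put $p=y+\vb^\top\vz$, $r=x+\vc^\top\vz$ and
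$\vh=x\vb+y\vc+B\vz$. Then
$$
A\begin{pmatrix}x\\y\\\vz\end{pmatrix}=
\begin{pmatrix}p\\r\\\vh\end{pmatrix},\qquad
\wt A\begin{pmatrix}r\\p\\\vz\end{pmatrix}=
\begin{pmatrix}y\\x\\\vh\end{pmatrix}.
$$
The outer factors agree. If $u,v$ have signs $\eps,\eta$ in $G$, they
contribute $f_\eps(x,p)f_\eta(y,r)$ in $G$ and
$f_{-\eta}(r,y)f_{-\eps}(p,x)$ in $\wt G$, which is the same. So the
bijection $(x,y,\vz)\mapsto(r,p,\vz)$ matches the two sums term by
term.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:bracket}
The polynomial $\langle G\rangle$ is invariant under $\Omega_g2$,
$\Omega_g3$ and $\Omega_g4$. Adding an isolated vertex of sign $\eps$
multiplies it by $-a^{-3\eps}$.
\end{theorem}

\begin{proof}
For the weight of Lemma~\ref{lem:bracket} we have
$\sum_tf_\eps(t,0)=a^\eps+qa^{-\eps}=-a^{-3\eps}$. By
Theorem~\ref{th:moves}, each asserted identity of Laurent polynomials
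therefore holds at every complex $a$ for which $-a^2-a^{-2}$ is one of
$2,4,8,\dots$. There are infinitely many such $a$, so it holds
identically.
\end{proof}


\section{Graph-knots and the Jones polynomial}

\begin{dfn}[\cite{IM}]
A graph-link is a \emph{graph-knot} if its representatives $G$ satisfy
$\corank(A(G)+E)=0$. For such a graph $G$, the \emph{writhe number} and
the \emph{Jones polynomial} are
$$
w(G)=\sum_{v\in V}(-1)^{\corank(A+E+E_{vv})}\sign v,\qquad
X(G)=(-a)^{-3w(G)}\langle G\rangle,
$$
where $E_{vv}$ is the matrix whose only non-zero entry is a $1$ in
position $(v,v)$.
\end{dfn}

We shall see that the corank condition need only be checked on one
representative. Take $\F=\Z_2$ and define a weight $g$ with values in
$\Z[\tau,\tau^{-1}]$ by
$$
g(1,0)=\tau,\qquad g(0,1)=\tau^{-1},\qquad g(0,0)=g(1,1)=0.
$$
Then $g_\eps(x,y)$ vanishes unless $x+y=1$, in which case it equals
$\tau^{(-1)^x\eps}$. Hence
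\begin{equation}\label{eq:W}
Z_g(G)=\sum_{\vx:\ (A+E)\vx=\one}\tau^{\sum_v(-1)^{x_v}\sign v}.
\end{equation}

\begin{lem}\label{lem:g}
The polynomial $Z_g(G)$ is invariant under $\Omega_g2$, $\Omega_g3$ and
$\Omega_g4$. Adding an isolated vertex of sign $\eps$ multiplies it by
$\tau^{-\eps}$.
\end{lem}

\begin{proof}
A non-zero term in~\eqref{II} requires $t=t+x=p+1$. So there is none if
$x\ne0$, and if $x=0$ there is exactly one, equal to $\tau\tau^{-1}=1$.
A non-zero term in $T(x,y,p,r)$ requires $t+1=x+y=x+p=y+r$, so $p=y$
and $r=x$. Thus $T$ vanishes unless its four arguments read the same
backwards, and~\eqref{III} follows. Now apply Theorem~\ref{th:moves},
noting that $\sum_tg_\eps(t,0)=\tau^{-\eps}$.
\end{proof}

\begin{lem}\label{lem:writhe}
We have $\corank(A+E)=0$ if and only if $Z_g(G)$ takes the value $1$ at
$\tau=1$. In that case $Z_g(G)=\tau^{w(G)}$.
\end{lem}

\begin{proof}
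Put $M=A+E$. By~\eqref{eq:W}, the value at $\tau=1$ is the number of
solutions of $M\vx=\one$, and this is $1$ exactly when $M$ is
invertible. Suppose it is, and let $\vx$ be the solution. It remains to
show that $\corank(M+E_{vv})$ is $0$ or $1$ according as $x_v$ is $0$
or $1$.

Let $\ve_v$ be the basis vector at $v$ and let $\vd=M^{-1}\ve_v$. The
equation $(M+E_{vv})\vy=\zero$ says that $\vy=y_v\vd$. So the kernel is
$\{\zero\}$ if $d_v=0$ and $\{\zero,\vd\}$ if $d_v=1$. Since $M$ is
symmetric with ones on the diagonal, $\vd^\top M\vd=\vd^\top\one$ over
$\Z_2$. Therefore
$$
d_v=\vd^\top M\vd=\vd^\top\one=\vd^\top M\vx=\ve_v^\top\vx=x_v,
$$
as required.
\end{proof}

Together with Theorem~\ref{th:bracket}, these two lemmas give the main
theorem.

\begin{theorem}\label{th:jones}
The condition $\corank(A(G)+E)=0$ is preserved by all graph-moves, and
the Jones polynomial $X(G)$ is an invariant of graph-knots.
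\end{theorem}

\begin{proof}
By Lemma~\ref{lem:g}, no move changes the value of $Z_g(G)$ at
$\tau=1$, so the first assertion follows from Lemma~\ref{lem:writhe}.
By the same two lemmas, $w(G)$ is unchanged by $\Omega_g2$, $\Omega_g3$
and $\Omega_g4$, and by Theorem~\ref{th:bracket} so is
$\langle G\rangle$. Adding an isolated vertex of sign $\eps$ replaces
$w(G)$ by $w(G)-\eps$, and so multiplies $X(G)$ by
$(-a)^{3\eps}(-a^{-3\eps})=1$.
\end{proof}

\begin{rk}
The same argument shows that
$\langle G\rangle\cdot Z_g(G)|_{\tau=(-a)^{-3}}$ is an invariant of
arbitrary graph-links. For graph-knots it equals $X(G)$.
\end{rk}


\section{Minimal representatives of graph-links}

Let $V_+$ and $V_-$ be the sets of positive and negative vertices of
$G$, of sizes $n_+$ and $n_-$. The \emph{span} of a non-zero Laurent
polynomial is its highest degree minus its lowest degree.

\begin{dfn}[\cite{IM}]
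The number of \emph{circles} of a state $s$ is $\corank A(G(s))+1$. Let
$k$ and $l$ be the numbers of circles of the \emph{$A$-state} $V_-$ and
the \emph{$B$-state} $V_+$. The graph $G$ is \emph{alternating} if
$k+l=n+2$.
\end{dfn}

Since $k\leqslant n_-+1$ and $l\leqslant n_++1$, a graph is alternating
exactly when $A(G(V_-))$ and $A(G(V_+))$ are both zero, that is, when
every edge joins vertices of opposite signs.

\begin{lem}\label{lem:span}
All degrees occurring in $\langle G\rangle$ lie between $-3n_+-n_-$ and
$n_++3n_-$, so the span is at most $4n$. If $G$ is alternating and has
no isolated vertices, then $\spn\langle G\rangle=4n$.
\end{lem}

\begin{proof}
Put $\rho(s)=\rank A(G(s))$. The term of a state $s$ has extreme degrees
$\sigma(s)\pm2(|s|-\rho(s))$, each with coefficient $\pm1$. Since
$\sigma(s)=n_+-n_-+2|s\cap V_-|-2|s\cap V_+|$, these degrees are
\begin{equation}\label{eq:deg}
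\begin{aligned}
D_{\max}(s)&=n_+-n_-+4|s\cap V_-|-2\rho(s),\\
D_{\min}(s)&=n_+-n_--4|s\cap V_+|+2\rho(s).
\end{aligned}
\end{equation}
The bounds follow. The upper bound is attained by $s$ exactly when
$s\supseteq V_-$ and $G(s)$ has no edges. If $G$ is alternating without
isolated vertices, then $G(V_-)$ has no edges and each positive vertex
has a negative neighbour. So $s=V_-$ is the only such state, and its
leading term cannot cancel. Likewise, only $s=V_+$ attains the lower
bound.
\end{proof}

\begin{theorem}\label{th:minimal}
An alternating labeled graph without isolated vertices has the smallest
number of vertices among all representatives of its graph-link.
\end{theorem}

\begin{proof}
Let $G$ be such a graph on $n$ vertices, and let $G'$ be an equivalent
graph on $n'$ vertices. By Theorem~\ref{th:bracket}, their brackets
differ by a factor $\pm a^j$. So Lemma~\ref{lem:span} gives
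$4n=\spn\langle G\rangle=\spn\langle G'\rangle\leqslant4n'$.
\end{proof}

\begin{rk}
The finer estimates of~\cite{IM} were not needed above, but they follow
from~\eqref{eq:deg} by the usual argument. Adding a vertex to $s$ raises
$\rho(s)$ by at least $0$ and at most $2$. So $D_{\max}$ does not
decrease when we add a negative vertex or remove a positive one, and its
maximum is $D_{\max}(V_-)=n+2(k-1)$. Similarly, the minimum of
$D_{\min}$ is $-n-2(l-1)$. Thus the span is at most $4n-4\gamma$, where
$\gamma=1-(k+l-n)/2$ is the atom genus.

Suppose that $G$ is \emph{adequate}: no state differing from $V_-$ in
one vertex has $k+1$ circles, and no state differing from $V_+$ in one
vertex has $l+1$ circles. Then the last step of any such passage to
$V_-$ strictly increases $D_{\max}$, so only $V_-$ attains the maximum.
In the same way only $V_+$ attains the minimum, and the span equals
$4n-4\gamma$.
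\end{rk}

\begin{examp}
Let $G$ be the path on three vertices with signs `$+$', `$-$', `$+$'.
The only solution of $(A+E)\vx=\one$ is $\vx=(0,1,0)^\top$, so $G$
represents a graph-knot and $w(G)=3$. The bracket is
$-a^5-a^{-3}+a^{-7}$, with the extreme degrees $n_++3n_-=5$ and
$-3n_+-n_-=-7$. Hence $G$ is minimal, and
$X(G)=a^{-4}+a^{-12}-a^{-16}$ is the Jones polynomial of a trefoil.
\end{examp}


\end{document}
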